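# Ratner's property for special flows under roofs of bounded variation: necessary and sufficient conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Over a rotation of bounded type, we determine exactly which roof functions of bounded variation give a special flow with the weak Ratner property. The property holds if and only if the flow is not rigid, and this is decided by an explicit condition on Fourier coefficients. For roofs with no continuous singular part and non-zero sum of jumps, the property holds if and only if the rotation has bounded type. These last flows are nevertheless mildly mixing over every irrational rotation, and even over every ergodic interval exchange.

## 1. Introduction

### Setting

Let $Tx=x+\alpha$ be an irrational rotation of $\mathbb T=\mathbb R/\mathbb Z$, with Lebesgue measure $\lambda$ and convergents $p_s/q_s$. We say that $\alpha$ has *bounded type* if its partial quotients are bounded. Write $\|\cdot\|$ for the distance to $\mathbb Z$, and $e(x)=e^{2\pi ix}$.

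A *roof* is a left-continuous function $f$ of bounded variation with $\inf f>0$. Its Birkhoff sums are $f^{(n)}$, $n\in\mathbb Z$. Throughout,
$$m=\inf f,\qquad H=\sup f,\qquad V=\operatorname{Var}f,\qquad \bar f=\int f\,d\lambda .$$
The special flow $T^f=(\varphi_t)$ acts on $X=\{(x,r):0\le r<f(x)\}$ by
$$\varphi_t(x,r)=(T^nx,\ r+t-f^{(n)}(x)),\qquad f^{(n)}(x)\le r+t<f^{(n+1)}(x).$$
It preserves normalized Lebesgue measure $\mu$. We use the metric $d((x,r),(y,r'))=\|x-y\|+|r-r'|$.

**Definition** [FL3]. Let $t_0\ne0$ and let $P\subset\mathbb R\setminus\{0\}$ be compact. The flow has *property $R(t_0,P)$* if for all $\varepsilon>0$ and $N\in\mathbb N$ there are $\kappa=\kappa(\varepsilon)>0$, $\delta>0$ and $Z\subset X$ with $\mu(Z)>1-\varepsilon$ such that the following holds. If $z,z'\in Z$ lie on different orbits and $d(z,z')<\delta$, then there are integers $M,L\ge N$ with $L\ge\kappa M$, and $p\in P$, such that
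$$\#\{n\in[M,M+L]: d(\varphi_{nt_0}z,\varphi_{nt_0+p}z')<\varepsilon\}>(1-\varepsilon)L .$$
The flow has the *weak Ratner property* (WR) if, for some $P$, this holds for uncountably many $t_0$.

A factor $\mathcal A$ is *partially rigid* if there are $u>0$ and $t_n\to\infty$ with $\liminf\mu(B\cap\varphi_{-t_n}B)\ge u\mu(B)$ for all $B\in\mathcal A$. It is *rigid* if one can take $u=1$. A flow is *mildly mixing* if it has no non-trivial rigid factor.

Let $\rho$ be the $1$-periodic function equal to $x-\frac12$ on $(0,1]$. As in [K1], let $\mathcal U$ be the class of functions of bounded variation with no continuous singular part and non-zero sum of jumps. These are the functions
$$f(x)=g(x)+\sum_i d_i\,\rho(x-\beta_i),\qquad \sum_i|d_i|<\infty,\qquad S:=\sum_i d_i=\int f'\,d\lambda\neq0, \tag{1}$$
with $g$ absolutely continuous on $\mathbb T$.

### Previous results

Suppose that $\alpha$ has bounded type.

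- Frączek and Lemańczyk [FL1] proved Ratner's property, with $P$ finite, and mild mixing for $f\in\mathcal U$ with finitely many jumps. With Lesigne [FLL], they treated certain step functions.
- Kanigowski [K1] proved WR for $f\in\mathcal U$ provided that, for some $j$ and some $\vartheta>0$,
$$\sum_{i>j}|d_i|\le\frac{|S|}{(2+\vartheta)(2C+1)((2C+1)^j+1)}, \tag{2}$$
where $C-1$ is the largest partial quotient. A second condition on the jumps gave absence of partial rigidity, and hence mild mixing.
- In [K2] he proved WR for some roofs with finitely many jumps whose singular part comes from a quasi-similar Cantor set. He also proved that a uniform version of the property is stable under perturbations of small variation.

These are all sufficient conditions. Mild mixing for roofs in $\mathcal U$ was, to my knowledge, known only for bounded type, even for $f(x)=1+\{x\}$; see the introductions of [KS] and [DK]. For finitely many jumps, absence of partial rigidity of the whole flow was known without Diophantine assumptions [FL1, FL2].

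Kanigowski and Lemańczyk [KL] showed that free ergodic flows having Ratner's property with $P$ finite are mildly mixing. Fayad and Kanigowski [FK] showed that WR fails for certain unbounded roofs.

### New results

The first theorem removes condition (2) from the main theorem of [K1] and shows that its Diophantine hypothesis is necessary.

**Theorem A.** *Let $\alpha$ be irrational and let $f\in\mathcal U$ be a roof. Then $T^f$ has the weak Ratner property if and only if $\alpha$ has bounded type. More precisely, for bounded type there is a $P$ such that $R(t_0,P)$ holds for all $t_0>0$. Otherwise $R(t_0,P)$ fails for every $t_0$ and every $P$.*

For bounded type we classify all roofs, with arbitrary jumps and arbitrary singular part.

**Theorem B.** *Let $\alpha$ have bounded type and let $f$ be any roof. The following are equivalent.*

**(a)** *There are $0<a<A$ and $c_*>0$ with the following property. For every $\varepsilon\in(0,1)$, all sufficiently small $h>0$ and all $x\in\mathbb T$, there are integers $M,L\in[c_*\varepsilon/h,\,1/(c_*h)]$ and a number $p$ with $a\le|p|\le A$ such that*
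$$|f^{(n)}(x+h)-f^{(n)}(x)-p|<\varepsilon\quad\text{for all }n\in[M,M+L].$$

**(b)** *$T^f$ has the weak Ratner property.*

**(c)** *$T^f$ is not rigid.*

**(d)** $\liminf_{s\to\infty}\|f^{(q_s)}-q_s\bar f\|_{L^2}>0$.

**(e)** *There is $K\ge2$ such that, for all large $N$, the interval $[N,KN]$ contains an integer $k$ with $|\hat f(k)|\ge\|k\alpha\|/K$.*

*If $T^f$ is weakly mixing, these conditions are also equivalent to mild mixing.*

It follows that the roofs giving WR form an open dense set, which contains continuous functions (Corollary 6).

Mild mixing needs neither a Diophantine condition nor a condition on the decay of the jumps.

**Theorem C.** *Let $T$ be any irrational rotation or, more generally, any interval exchange of $[0,1)$ that is ergodic for $\lambda$. Let $f$ be a roof with no continuous singular part and with $\int f'\,d\lambda\ne0$. Then no non-trivial factor of $T^f$ is partially rigid. In particular, $T^f$ is mildly mixing.*

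### Results used

The Denjoy–Koksma inequality states that $|F^{(q_s)}-q_s\int F|\le\operatorname{Var}F$ for real or complex $F$ of bounded variation. We also use two results of [FL3], restated in [K1, §5]. They apply to any roof over an irrational rotation.

**(F1)** Let $P\subset\mathbb R\setminus\{0\}$ be compact. Suppose that for all $\varepsilon,N$ there are $\kappa(\varepsilon)>0$ and $\delta>0$ such that, whenever $0<\|x-y\|<\delta$, there are $M,L\ge N$ with $L\ge\kappa M$ and $p\in P$ satisfying $|f^{(n)}(x)-f^{(n)}(y)-p|<\varepsilon$ on $[M,M+L]$. Then $R(t_0,P)$ holds for every $t_0>0$ for which $\varphi_{t_0}$ is ergodic.

**(F2)** If $T^f$ is weakly mixing and has WR, then it is a finite extension of each of its non-trivial factors.

Recall that $\varphi_{t_0}$ is ergodic for all but countably many $t_0$.

## 2. Proof of Theorem C

Let $T$ and $f$ be as in Theorem C. Put $S=\int f'$, and let $|d_i|$ be the sizes of the jumps of $f$. The function
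$$\omega(\tau)=\tau+\sum_i\min(\tau,|d_i|)$$
is increasing and tends to $0$ as $\tau\downarrow0$.

Integration by parts is the classical tool for proving weak mixing of these flows; see [K1, §6]. Here we use it to get a bound that does not depend on the regularity of the observables.

**Proposition 1.** *There is a constant $C$ such that, for $0<\tau\le m$ and all measurable $F,G:X\to[-1,1]$,*
$$\limsup_{t\to+\infty}\left|\int (F\circ\varphi_{t+\tau}-F\circ\varphi_t)\,G\,d\mu\right|\le C\omega(\tau).$$

*Proof.* The interior of $X$ in $\mathbb R^2$ has full measure in $X$. Approximating $F$ and $G$ in $L^1$ causes an error that is small uniformly in $t$. So we may assume that they are smooth and compactly supported in this interior, and we extend them by zero. Put
$$\psi(x,r)=\int_0^\tau F(x,r+v)\,dv,\qquad \Psi_t(x,r)=\sum_{n\ge0}\psi\big(T^nx,\ r+t-f^{(n)}(x)\big)$$
for $t\ge1$, where $\Psi_t$ is considered on $[0,1)\times[0,H]$. In this proof, implied constants depend only on $T$ and $f$ unless indicated.

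We have $|\psi|\le\tau$ and $|\partial_r\psi|\le2$, and $\psi$ is supported in $-m\le r\le H$. So at each point only $O(1)$ indices $n$ contribute to $\Psi_t$. They satisfy $f^{(n)}(x)=t+O(1)$, and hence $n\le N_t$ for some $N_t=O(t)$. Thus $\Psi_t=O(\tau)$. Moreover,
$$\partial_r\Psi_t=F\circ\varphi_{t+\tau}-F\circ\varphi_t\quad\text{on }X. \tag{3}$$

Fix $r$. By the chain rule for functions of bounded variation [AFP, Theorem 3.96], $\Psi_t(\cdot,r)$ has bounded variation and no continuous singular part. Its almost everywhere derivative is
$$\partial_x\Psi_t=\sum_{n\ge 0}\big(\partial_x\psi-(f')^{(n)}(x)\,\partial_r\psi\big)\big(T^nx,\ r+t-f^{(n)}(x)\big).$$
By Birkhoff's theorem, for almost every $x$ we have $(f')^{(n)}(x)/t\to S/\bar f$ along the contributing indices. Also $|\partial_x\Psi_t|/t\le O_F(1)+O(|f'|^{(N_t)}/t)$, and this bound is uniformly integrable. Therefore
$$\frac1t\,\partial_x\Psi_t+\frac S{\bar f}\,\partial_r\Psi_t\longrightarrow0\quad\text{in }L^1([0,1)\times[0,H]). \tag{4}$$

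We now bound the jumps of $\Psi_t(\cdot,r)$. There are $O(t)$ points $x$ for which some $T^kx$, $0\le k\le N_t$, is an endpoint of an exchanged interval. The jump at each of them is $O(\tau)$.

Near any other point $x$, all the maps $T^k$ with $0\le k\le N_t$ are translations. Let $J(w)$ be the size of the jump of $f$ at $w$. The $n$-th term of $\Psi_t$ jumps at $x$ by at most
$$2\min\Big(\tau,\sum_{k<n}J(T^kx)\Big)\le2\sum_{k\le N_t}\min(\tau,J(T^kx)),$$
and only $O(1)$ terms jump at $x$. Summing over $x$, the total size of all jumps is $O(t\,\omega(\tau))$.

Integration by parts in $x$ now gives
$$\left|\iint G\,\partial_x\Psi_t\,dx\,dr\right|\le O_G(1)+O(t\,\omega(\tau)).$$
Divide by $t$ and use (3), (4) and $S\neq0$. ∎

For a finite partition $\xi$ of $X$, let $\xi(z)$ be the atom containing $z$, and put
$$c_\xi(t)=\mu\{z:\xi(\varphi_tz)=\xi(z)\}.$$
This is an even continuous function of $t$.

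**Proposition 2.** *If an increasing sequence of finite partitions $\xi_k$ generates a non-trivial factor, then*
$$\lim_{k\to\infty}\ \limsup_{|t|\to\infty}c_{\xi_k}(t)=0 .$$

*Proof.* Let $F=\sum_{B\in\xi}\pm1_B$. The average of $\int F\circ\varphi_t\cdot F\,d\mu$ over the finitely many choices of signs is $c_\xi(t)$. Hence Proposition 1 gives
$$\limsup_{t\to+\infty}|c_\xi(t+\tau)-c_\xi(t)|\le C\omega(\tau),$$
with $C$ independent of $\xi$.

If $\xi(\varphi_{t+\tau}z)$ and $\xi(\varphi_{t+\tau'}z)$ both equal $\xi(z)$, they equal each other. So the Cauchy–Schwarz inequality gives, for $0<\sigma\le m$,
$$\Big(\frac1\sigma\int_0^\sigma c_\xi(t+\tau)\,d\tau\Big)^2\le\frac1{\sigma^2}\int_0^\sigma\!\!\int_0^\sigma c_\xi(\tau-\tau')\,d\tau\,d\tau'=:I_\xi(\sigma).$$
By Fatou's lemma,
$$\limsup_{|t|\to\infty}c_\xi(t)\le C\omega(\sigma)+I_\xi(\sigma)^{1/2}.$$

As $k\to\infty$, $c_{\xi_k}(v)$ decreases to the measure of the fixed-point set of $\varphi_v$ in the factor. By ergodicity this measure is $0$ or $1$. The $v$ for which it is $1$ form a proper closed subgroup of $\mathbb R$, which is countable. Hence $I_{\xi_k}(\sigma)\to0$. Now let $\sigma\to0$. ∎

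If a factor is partially rigid with constant $u$, then $\limsup_{t\to\infty}c_\xi(t)\ge u$ for each of its finite partitions. By Proposition 2 the factor is trivial. This proves Theorem C. ∎

## 3. Proof of Theorem B

Put $\Delta_n=\Delta_n(x,h)=f^{(n)}(x+h)-f^{(n)}(x)$. The main point is that a single Fourier coefficient forces drift at every point $x$.

**Lemma 3.** *For every denominator $q$ of $\alpha$, every $k\ge1$, every $h\in(0,1)$ and every $x$,*
$$2\pi\|k\alpha\|\sum_{n=0}^{q-1}|\Delta_n|\ \ge\ q\,|\hat f(k)|\,|e(kh)-1|-(4+2\pi kh)V .$$

*Proof.* Let $F(w)=f(w+h)-f(w)$. Then $\operatorname{Var}F\le2V$, $\|F\|_{L^1}\le hV$ and $\int F=0$. The function $F(w)e(-kw)$ has integral $(e(kh)-1)\hat f(k)$. Its variation is at most
$$\operatorname{Var}F+2\pi k\|F\|_{L^1}\le(2+2\pi kh)V.$$
Put $\zeta=e(-k\alpha)$. The Denjoy–Koksma inequality gives
$$\Big|\sum_{n=0}^{q-1}(\Delta_{n+1}-\Delta_n)\zeta^n\Big|\ge q\,|\hat f(k)|\,|e(kh)-1|-(2+2\pi kh)V .$$
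By summation by parts, the sum on the left equals
$$\Delta_q\zeta^{q-1}+(1-\zeta)\sum_{n=1}^{q-1}\Delta_n\zeta^{n-1}.$$
Finally, $|\Delta_q|\le2V$ by Denjoy–Koksma, and $|1-\zeta|\le2\pi\|k\alpha\|$. ∎

Now let $\alpha$ have bounded type. Fix $c>0$ with $\|k\alpha\|\ge c/k$ for all $k\ge1$. Then $q_{s+1}\le q_s/c$.

### (e) implies (a)

For small $h$, condition (e) gives an integer $k\in[1/(2Kh),\,1/(2h)]$ with $|\hat f(k)|\ge\|k\alpha\|/K$. Then $|e(kh)-1|\ge4kh\ge2/K$ and $\|k\alpha\|\ge2ch$. By Lemma 3,
$$\frac1q\sum_{n<q}|\Delta_n|\ge\frac1{\pi K^2}-\frac V{cqh}.$$
Put $R=\max(1,2\pi K^2V/c)$ and $a=1/(4\pi K^2)$. Let $q$ be the least denominator with $qh\ge R$. Then $qh\le R/c$ and
$$\sum_{n<q}|\Delta_n|\ge2aq. \tag{5}$$

The points $T^nx$, $0\le n<q$, are $c/q$-separated. So the arcs $[T^nx,T^nx+h)$ cover each point at most $1+qh/c$ times, and
$$\sum_{n<q}|\Delta_{n+1}-\Delta_n|\le A:=(1+R/c^2)V. \tag{6}$$
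In particular $|\Delta_n|\le A$ for $0\le n\le q$. By (5), at least $aq/A$ of the integers $n\in[0,q)$ satisfy $|\Delta_n|\ge a$.

We finish by a pigeonhole argument, as in the stability theorem of [K2]. Put $\gamma=a/(2A(A+2))$ and $L=\lfloor\gamma\varepsilon q\rfloor$. Cut $[0,q)$ into blocks $[iL,(i+1)L)$. Discard the first block, the incomplete last block if there is one, and every block that contributes at least $\varepsilon$ to (6). This removes at most $(2+A/\varepsilon)L<aq/A$ integers.

Some remaining block $[M,M+L)$ therefore contains an $n_0$ with $|\Delta_{n_0}|\ge a$. With $p=\Delta_{n_0}$, we have $|\Delta_n-p|<\varepsilon$ on $[M,M+L]$. For small $h$,
$$\frac{\gamma\varepsilon}{2h}\le L\le M\le\frac R{ch}.$$
This proves (a).

### (a) implies (b)

Apply (F1) with $P=\{p:a\le|p|\le A\}$ and $\kappa=c_*^2\varepsilon$.

### (b) implies (c), and the statement on mild mixing

Mild mixing implies (c) by definition. The other implications follow from the next proposition. It is an analogue, for compact $P$, of the result of [KL], from which we take the idea of using the centralizer.

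**Proposition 4.** *If $T^f$ has WR, then it is not rigid. If it is also weakly mixing, then it is mildly mixing.*

*Proof.* If either assertion fails, then $T^f$ is a finite extension of an aperiodic rigid factor $Y$. In the first case take $Y=X$, and in the second use (F2). By Rokhlin's skew product theorem, we may write $X=Y\times\{1,\dots,k\}$ as a measure space, with uniform measure on the fibres.

Consider the closure of the flow on $Y$ in the Polish group $\operatorname{Aut}(Y)$. If it consisted only of the maps $\varphi_t$, the open mapping theorem for Polish groups would make $t\mapsto\varphi_t$ a homeomorphism onto it. This contradicts rigidity. So the closure contains an element outside the flow.

Composing this element with suitable maps $\varphi_{-t}$, we obtain automorphisms $Q$ of $Y$, arbitrarily close to the identity, that commute with the flow and do not belong to it. For almost every $y$, the point $Qy$ is not on the orbit of $y$. Otherwise ergodicity would give $Qy=\varphi_{t(y)}y$ almost everywhere, with $t(y)$ invariant and hence constant. The maps $\tilde Q=Q\times\mathrm{id}$ preserve $\mu$ and tend to the identity as $Q$ does.

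Choose $t_0$ and $P$ such that $R(t_0,P)$ holds and $\varphi_{t_0}$ is ergodic. No $\varphi_p$ with $p\in P$ is the identity on $Y$. By compactness of $P$, there are a finite partition $\xi$ of $Y$ and $\gamma\in(0,1)$ with $c_\xi(p)\le1-\gamma$ on $P$. We regard $\xi$ as a partition of $X$.

Choose a compact set $E\subset X$ with $\mu(E)>1-\gamma/10$, and $\varepsilon\in(0,\gamma/20)$, such that:

- points of $E$ at distance less than $2\varepsilon$ lie in the same atom of $\xi$;
- every $(x,r)\in E$ satisfies $\varepsilon<r<f(x)-\varepsilon$.

Let $\kappa=\kappa(\varepsilon)$, and let $P'\subset P$ be a finite $\varepsilon$-net. By the theorems of Birkhoff and Egorov, there are $N\ge20/\gamma$ and $Z_1$ with $\mu(Z_1)>0.95$ such that the following holds. For $z\in Z_1$, $p'\in P'$ and every interval $[M,M+L]$ with $M,L\ge N$ and $L\ge\kappa M$:

1. each of the events $\varphi_{nt_0}z\in E$ and $\varphi_{nt_0+p'}z\in E$ has frequency greater than $1-\gamma/10$;
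2. the event $\xi(\varphi_{nt_0}z)\ne\xi(\varphi_{nt_0+p'}z)$ has frequency greater than $\gamma/2$.

Take $\delta$ and $Z$ from $R(t_0,P)$. Let $Q$ be close enough to the identity, and apply the maximal ergodic inequality to the small set $\{\xi\ne\xi\circ Q\}$. We find points $z$ and $z'=\tilde Qz$ in $Z\cap Z_1$, on different orbits and with $d(z,z')<\delta$, such that $\xi(\varphi_{nt_0}z)=\xi(\varphi_{nt_0}z')$ has frequency greater than $1-\gamma/10$ in every such interval.

Let $M,L,p$ be given by $R(t_0,P)$ for this pair, and take $p'\in P'$ within $\varepsilon$ of $p$. The event $d(\varphi_{nt_0}z,\varphi_{nt_0+p}z')<\varepsilon$ has frequency greater than $1-\gamma/10$ in $[M,M+L]$. By property 1 and the choice of $E$,
$$\xi(\varphi_{nt_0}z')=\xi(\varphi_{nt_0}z)=\xi(\varphi_{nt_0+p'}z')$$
with frequency greater than $1-4\gamma/10$. This contradicts property 2 for $z'$. ∎

### (c) implies (d)

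Suppose that $f^{(q)}-q\bar f\to0$ in $L^2$ along a sequence of denominators. We have
$$\varphi_{q\bar f}(x,r)=(x+q\alpha,\ r+q\bar f-f^{(q)}(x))$$
whenever the right side lies in $X$. Hence $\varphi_{q\bar f}$ tends to the identity in measure, and the flow is rigid.

### (d) implies (e)

For a denominator $q$, Parseval's identity gives
$$\|f^{(q)}-q\bar f\|_{L^2}^2=2\sum_{k\ge1}b_k^2,\qquad b_k=|\hat f(k)|\left|\frac{\sin\pi kq\alpha}{\sin\pi k\alpha}\right| .$$
Implied constants here depend only on $V$ and $c$. Since $|\hat f(k)|\le V/(2\pi k)$ and $\|kq\alpha\|\le k/q$,
$$b_k\ll\frac1k\min\Big(q,\ \frac1{\|k\alpha\|},\ \frac{k}{q\|k\alpha\|}\Big).$$
In particular $b_k\ll1$.

Fix a dyadic block $J\le k<2J$. The points $k\alpha$, together with $0$, are $c/(2J)$-separated. So the $i$-th smallest value of $\|k\alpha\|$ in the block is $\gg i/J$. The corresponding $b_k$ is $\ll J/(qi)$, and it is also $\ll\min(q/J,1/i)$. Using the first bound for $J\le q$ and the second for $J>q$, we get
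$$\sum_{J\le k<2J}b_k^{3/2}\ll\min(J/q,\ q/J)^{1/2}. \tag{7}$$

Suppose that (e) fails. For every $K\ge2$ there are then arbitrarily large $N$ such that $|\hat f(k)|<\|k\alpha\|/K$ for all $k\in[N,KN]$. Choose a denominator $q\in[\sqrt K N,\sqrt KN/c]$.

For $k\in[N,KN]$ we have $b_k\le1/K$, so by (7) these terms contribute $O(K^{-1/2})$ to $\sum b_k^2$. By (7) and $b_k\ll1$, the other terms contribute $O(K^{-1/4})$. Since $K$ is arbitrary, (d) fails. This proves Theorem B. ∎

### Consequences

**Corollary 5.** *If $\alpha$ has bounded type and $f\in\mathcal U$ is a roof, then there is a $P$ such that $R(t_0,P)$ holds for all $t_0>0$.*

*Proof.* By Theorem C, the flow is weakly mixing and not rigid. So (a) holds and every $\varphi_{t_0}$ with $t_0\neq0$ is ergodic. Apply (F1). ∎

**Corollary 6.** *Let $\alpha$ have bounded type. The roofs for which $T^f$ has WR form an open dense subset of all roofs, for the norm $\|f\|_{L^1}+\operatorname{Var}f$. This subset contains continuous functions.*

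*Proof.* By Denjoy–Koksma, adding $g$ to $f$ changes the quantity in (d) by at most $\operatorname{Var}g$. This gives openness.

For density, put $k_i=q_{4i}$, so that $4\le k_{i+1}/k_i\le c^{-4}$. The Riesz product $\nu=\prod_{i\ge1}(1+\cos2\pi(k_ix+t_i))$ is a non-atomic probability measure with $\hat\nu(k_i)=e(t_i)/2$; see [Z, Ch. V, §7]. The function $g(x)=\varepsilon(\nu[0,x)-x)$ is continuous on $\mathbb T$, and $\operatorname{Var}g\le2\varepsilon$.

Choose the $t_i$ so that $\hat g(k_i)$ has the same argument as $\hat f(k_i)$ whenever the latter is non-zero. Then
$$|\widehat{f+g}(k_i)|\ge\frac\varepsilon{4\pi k_i}\ge\frac\varepsilon{4\pi}\|k_i\alpha\|,$$
so $f+g$ satisfies (e). Taking $f=1$ gives continuous examples. ∎

## 4. Proof of Theorem A

Corollary 5 covers bounded type. Now let $\alpha$ have unbounded partial quotients, let $f\in\mathcal U$ be a roof, and suppose that $R(t_0,P)$ holds. Fix $0<a<A$ with
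$$2a\le|p|\le A\qquad(p\in P).$$

We will find nearby points whose drift crosses the range $[a,2A]$ too quickly for Ratner's property. Abrupt separation is also the obstruction in [FK]. Here it comes from crossing a discontinuity many times in quick succession. We first construct such a pair on a single orbit, and then move one of the points off that orbit.

### Step 1. Reduction to the base

Let $E_\varepsilon(x,y,p)$ be the set of $n\ge0$ that have a *partner* $n'\in\mathbb Z$, meaning that
$$\|T^{n'}y-T^nx\|<\varepsilon,\qquad|f^{(n')}(y)-f^{(n)}(x)-p|<\varepsilon .$$
A *$\kappa$-window* is a finite non-empty interval $W$ of non-negative integers with $|W|\ge\kappa\max W$.

**Lemma 7.** *Suppose $t_0>0$. There is $\eta\in(0,1)$ such that, for every $\varepsilon\in(0,\frac12)$, there are $\kappa\in(0,1)$ and a compact set $Z\subset\mathbb T$ of positive measure with the following property. If $x,y\in Z$ lie on different $T$-orbits, then $|E_\varepsilon(x,y,p)\cap W|>\eta|W|$ for some $p\in P$ and some $\kappa$-window $W$.*

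*Proof.* Apply $R(t_0,P)$ with $\varepsilon$ and $N=1$, obtaining $\kappa_0$, $\delta$ and a set $Z_0\subset X$. By Fubini's theorem, there are $r$ and a compact set $Z$ of positive measure and diameter less than $\delta$ with $Z\times\{r\}\subset Z_0$.

Take $M,L,p$ for the pair $(x,r),(y,r)$. Let $T^{n(i)}x$ be the base coordinate of $\varphi_{it_0}(x,r)$, and put $W=[n(M),n(M+L)]$. Then
$$Lt_0/H\le|W|\le(2+t_0/m)L,\qquad m\max W\le(H+t_0+t_0/\kappa_0)L .$$
So $W$ is a $\kappa$-window for some $\kappa$ independent of the pair.

More than $L/2$ of the indices $i\in[M,M+L]$ have $n(i)\in E_\varepsilon(x,y,p)$. Each value of $n(i)$ occurs at most $1+H/t_0$ times. This gives an $\eta$ that depends only on $m$, $H$ and $t_0$. ∎

If $t_0<0$, the same proof, using $-n(i)$, gives the conclusion for $T^{-1}$, $f\circ T^{-1}$ and $-P$. Indeed, the Birkhoff sums of $f\circ T^{-1}$ under $T^{-1}$ are $-f^{(-n)}$. The hypotheses on $\alpha$ and $f$ are unchanged by this replacement. So it suffices to contradict the conclusion of Lemma 7.

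### Step 2. Choice of $\varepsilon$

Put
$$B_\varepsilon(u)=\{w\in\mathbb T:\ \|k\alpha\|<\varepsilon\text{ and }|f^{(k)}(w)-u|<\varepsilon\text{ for some }k\in\mathbb Z\}.$$
We claim that there is $\varepsilon\in(0,\frac12)$ with
$$B_{6\varepsilon}(u)=\emptyset\quad(a\le|u|\le2A),\qquad\qquad\lambda(B_{6\varepsilon}(u))<\eta/8\quad(|u|\ge a). \tag{8}$$

For any fixed $D$, the sets $B_\varepsilon(u)$ with $a\le|u|\le D$ are all empty once $\varepsilon$ is small, because $k$ would have to be non-zero and bounded. So if the claim failed, there would be $\varepsilon_n\to0$ and $|u_n|\to\infty$ with $\lambda(B_{\varepsilon_n}(u_n))\ge\eta/8$.

For $w\in B_{\varepsilon_n}(u_n)$ and $\varepsilon_n<r<m-\varepsilon_n$, the map $\varphi_{u_n}$ moves $(w,r)$ by less than $2\varepsilon_n$. Hence $\liminf c_\xi(u_n)\ge\eta m/(8\bar f)$ for every partition $\xi$ of $X$ by a dyadic grid. This contradicts Proposition 2.

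Fix $\varepsilon$ satisfying (8), and then fix $\kappa$ and $Z$ by Lemma 7. Call a pair $(x,y)$ *$\varepsilon'$-sparse* if
$$|E_{\varepsilon'}(x,y,p)\cap W|\le\eta|W|\quad\text{for all }p\in P\text{ and all }\kappa\text{-windows }W.$$
Our goal is to find an $\varepsilon$-sparse pair of points of $Z$ on different orbits.

### Step 3. Slowly varying drift

Write $\theta_s=q_s\alpha-p_s$.

**Lemma 8.** *Fix integers $l\ge0$ and $j\ge1$. There are $R$ and $L_0$ such that the following holds for all large $s$, uniformly in $x\in\mathbb T$ and $p\in P$. Put*
$$y=T^lx,\quad y'=T^{jq_s}y,\quad v_n=f^{(n)}(y')-f^{(n)}(y),\quad u_n=p+f^{(l)}(x)-v_n .$$

*(i) We have $|v_n|\le2jV$ for all $n$. If $n\in E_{2\varepsilon}(x,y',p)$ has partner $n'$, then $|n'-n|\le R$ and $T^nx\in B_{3\varepsilon}(u_{n'})$.*

*(ii) Every interval $W$ with $|W|\ge L_0$ contains at most $\eta|W|/2$ integers $n\in E_{2\varepsilon}(x,y',p)$ with $|u_n|\ge a$.*

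*Proof.* The cocycle identity gives
$$v_n=f^{(jq_s)}(T^ny)-f^{(jq_s)}(y). \tag{9}$$
So $|v_n|\le2jV$ by Denjoy–Koksma, and $|u_n|\le D:=A+lH+2jV$. With $k=n'+l-n$, we have
$$T^{n'}y'-T^nx=k\alpha+j\theta_s,\qquad f^{(n')}(y')-f^{(n)}(x)-p=f^{(k)}(T^nx)-u_{n'} .$$
This proves (i) with $R=l+(D+1)/m$, as soon as $j|\theta_s|<\varepsilon$.

For (ii), we first find $\ell$ such that, whenever $a\le|u|\le D$, every orbit segment of length $\ell$ visits $B_{4\varepsilon}(u)$ at most $\eta\ell/8$ times. Take a finite $\varepsilon$-net of $\{a\le|u|\le D\}$. Each $B_{4\varepsilon}(u)$ lies in $B_{5\varepsilon}(u')$ for some $u'$ in the net. The closure of $B_{5\varepsilon}(u')$ lies in $B_{6\varepsilon}(u')$ up to a countable set, since only finitely many $k$ are involved and each $f^{(k)}$ has countably many discontinuities. Now (8) and unique ergodicity of $T$ give $\ell$.

Next, $v_{n+1}-v_n=f(T^ny+j\theta_s)-f(T^ny)$, and any $q_{s+1}$ consecutive points of an orbit are $|\theta_s|$-separated. Hence the variation of $(u_n)$ over any $q_{s+1}$ consecutive steps is at most $jV$.

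Cut $W$ into blocks of length $\ell$ and a shorter remainder. Call a block *bad* if $(u_n)$ oscillates by at least $\varepsilon$ on its $R$-neighbourhood. These neighbourhoods have bounded overlap. So there are $O(1+|W|/q_{s+1})$ bad blocks, with a constant independent of $s,x,p,W$.

Suppose that a block is not bad and contains an $n_0$ with $|u_{n_0}|\ge a$. By (i), each $n\in E_{2\varepsilon}(x,y',p)$ in the block satisfies $T^nx\in B_{4\varepsilon}(u_{n_0})$. The count in (ii) is therefore at most
$$\eta|W|/8+O\big(\ell\,(1+|W|/q_{s+1})\big).$$
This is at most $\eta|W|/2$ when $L_0$ and $s$ are large. ∎

### Step 4. A sparse pair on one orbit

This is the only step that uses unbounded partial quotients.

**Lemma 9.** *Let $Z'\subset\mathbb T$ have positive measure. There are arbitrarily large $l$ for which some $x\in Z'$ has $T^lx\in Z'$ and $(x,T^lx)$ is $2\varepsilon$-sparse.*

*Proof.* Write $f$ as in (1), and abbreviate $q=q_s$, $\theta=\theta_s$. Pass to a subsequence along which $q_{s+1}/q_s\to\infty$, the sign of $\theta$ is constant, and $q\beta_i\to b_i$ in $\mathbb T$ for every $i$. Then $q\theta\to0$. We assume $\theta>0$. For $\theta<0$, interchange left and right on the circle and use $|\theta|$ for the step length.

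*The limit profile.* Put $G(\zeta)=\sum_id_i\rho(\zeta-b_i)$. Since $G'=S\ne0$ almost everywhere, every level set of $G$ is null. The jumps of $G$ sum to $-S$, so $G$ has a non-zero jump at some point $b$. Put $\gamma=G(b-)$, and let
$$K_j=\overline{\{\zeta:|G(\zeta)-\gamma|\le3A/j\}} .$$
These sets decrease, and their intersection lies in $\{G=\gamma\}$ up to a countable set. So $\lambda(K_j)\to0$. Because of the jump at $b$, there is $c_0\in(0,\frac12)$ with $K_j\cap(b,b+c_0)=\emptyset$ for all large $j$.

*A counting estimate.* Let $K\subset\mathbb T$ be compact, let $0<c'<1$, and suppose that $\lambda(K)<\eta\kappa c'/16$. Then for large $s$, every $\zeta$ and every $\kappa$-window $W$,
$$\#\{n\in W:\ n\theta\ge c',\ \zeta+n\theta\in K\}\le\eta|W|/4. \tag{10}$$
To see this, cover $K$ by finitely many arcs of total length less than $\eta\kappa c'/16$. For small $\theta$, each turn of $\zeta+n\theta$ around the circle meets these arcs at most $\eta\kappa c'/(8\theta)$ times. If the set in (10) is non-empty, then $\theta|W|\ge\kappa c'$. The number of turns is then at most $\theta|W|+1\le2\theta|W|/(\kappa c')$, which gives (10).

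*Parameters.* Choose the following, in order.

- An integer $j$ with $K_j\cap(b,b+c_0)=\emptyset$ and $\lambda(K_j)<\eta\kappa c_0/16$.
- An integer $J$ with $3j\sum_{i>J}|d_i|<a/8$. Put $\Gamma=\{b,b_1,\dots,b_J\}$.
- A number $c_1\in(0,c_0)$ with $j|G-\gamma|<a/4$ on $(b-c_1,b)$.
- A closed arc $I\subset(b-c_1,b)\setminus\Gamma$ of positive length. Put $c_2=\frac12\operatorname{dist}(I,\Gamma)$.
- A closed neighbourhood $U$ of $\Gamma$, within distance $c_2$ of $\Gamma$, with $\lambda(U)<\eta\kappa c_2/16$.

*Approximation of the Birkhoff sums.* For large $s$,
$$|f^{(jq)}(w)-jq\bar f-jG(qw)|<a/4\qquad\text{whenever }qw\notin U. \tag{11}$$
We check this for each part of (1).

First, $g^{(jq)}-jq\bar f\to0$ uniformly, since $\int g=\bar f$. This follows from Denjoy–Koksma on approximating $g$ in variation by trigonometric polynomials.

Next, $\sum_{k<q}\rho(w+kp_s/q)=\rho(qw)$ and $\alpha=p_s/q+\theta/q$. If $\|qw\|>jq\theta$, then for $0\le k<jq$ the shift from $w+kp_s/q$ to $w+k\alpha$ crosses no integer. Hence
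$$|\rho^{(jq)}(w)-j\rho(qw)|\le j^2q\theta .$$
Applying this at $w-\beta_i$ shows that the terms with $i\le J$ contribute $o(1)$ to (11), uniformly for $qw\notin U$.

Finally, $|\rho^{(jq)}|\le2j$ and $|\rho|\le\frac12$, so the terms with $i>J$ contribute less than $a/8$. This proves (11).

*Sparseness.* Let $qx\in I$ and $y'=T^{jq}x$. Use the notation of Lemma 8 with $l=0$, so that $u_n=p-v_n$. Put $\zeta_n=qT^nx=qx+n\theta$. By (9) and (11),
$$|v_n-j(G(\zeta_n)-\gamma)|<3a/4\qquad\text{whenever }\zeta_n\notin U. \tag{12}$$

Suppose that $n\ge0$ and $|u_n|<a$. Then $a<|v_n|<2A$, and there are two cases.

- If $\zeta_n\in U$, then $n\theta\ge c_2$.
- If $\zeta_n\notin U$, then (12) gives $a/4<j|G(\zeta_n)-\gamma|<3A$. So $\zeta_n\in K_j$ and $\zeta_n\notin(b-c_1,b+c_0)$, which forces $n\theta\ge c_0$.

By two applications of (10), such $n$ form a proportion at most $\eta/2$ of any $\kappa$-window. Together with Lemma 8(ii), this gives $|E_{2\varepsilon}(x,y',p)\cap W|\le\eta|W|$ for all $\kappa$-windows with $|W|\ge L_0$.

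Shorter $\kappa$-windows lie in $[0,L_0/\kappa]$. For large $s$ and all $|n'|\le L_0/\kappa+R$, we have $\zeta_{n'}\in(b-c_1,b)\setminus U$. Then $|v_{n'}|<a$ by (12), so $a\le|u_{n'}|\le2A$. By (8) and Lemma 8(i), these short windows do not meet $E_{2\varepsilon}(x,y',p)$.

Thus, for large $s$, the pair $(x,T^{jq}x)$ is $2\varepsilon$-sparse whenever $qx\in I$. Finally,
$$\lambda\{x\in Z':qx\in I\}\to\lambda(Z')\lambda(I)>0,\qquad\lambda(Z'\,\triangle\,T^{-jq}Z')\to0 .$$
The first limit follows from the Riemann–Lebesgue lemma, and the second from $j\theta\to0$. So $l=jq$ works for all large $s$ in the subsequence. ∎

### Step 5. Leaving the orbit

Since $\lambda(Z\triangle T^{-q_s}Z)\to0$, almost every $y\in Z$ satisfies $T^{q_s}y\in Z$ for infinitely many $s$. Let $Z'$ consist of those $x\in Z$ whose orbit avoids the discontinuities of $f$ and meets $Z$ only in such points $y$. Then $\lambda(Z')=\lambda(Z)>0$.

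Fix $l_0$ with $ml_0\ge A+2V+a$. By Lemma 9, there is $x\in Z'$ for which the set
$$Y=\{T^lx\in Z:\ l\ge l_0,\ (x,T^lx)\text{ is }\varepsilon'\text{-sparse for some }\varepsilon'\in(\varepsilon,2\varepsilon]\}$$
is non-empty.

We show that $Y$ has no isolated points. Let $y=T^lx\in Y$, with tolerance $\varepsilon'$, and choose $\varepsilon''\in(\varepsilon,\varepsilon')$. Let $y'=T^{q_s}y\in Z$ with $s$ large, and apply Lemma 8 with this $l$ and $j=1$. By the choice of $l_0$, we have $|u_n|\ge a$ for every $n$. So Lemma 8(ii) gives the required bound for all windows with $|W|\ge L_0$.

For shorter $\kappa$-windows, all partners satisfy $|n'|\le L_0/\kappa+R$. The finitely many functions $f^{(n')}$ involved are continuous at $y$. Hence, for large $s$ and all $p\in P$,
$$E_{\varepsilon''}(x,y',p)\cap W\subset E_{\varepsilon'}(x,y,p).$$
Thus $(x,y')$ is $\varepsilon''$-sparse, so $y'\in Y$. These points $y'$ differ from $y$ and converge to it.

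The closure of $Y$ is therefore a non-empty perfect subset of $Z$, and so it is uncountable. Choose a point $y_*$ in it that lies neither on the orbit of $x$ nor on the orbit of a discontinuity of $f$.

Fix $p\in P$ and a $\kappa$-window $W$. The inequalities defining $E_\varepsilon$ are strict, $W$ is finite, and every $f^{(n')}$ is continuous at $y_*$. Therefore
$$E_\varepsilon(x,y_*,p)\cap W\subset E_\varepsilon(x,y,p)$$
for all $y\in Y$ close enough to $y_*$. Hence $(x,y_*)$ is $\varepsilon$-sparse. The points $x,y_*\in Z$ lie on different orbits, which contradicts Lemma 7. This proves Theorem A. ∎

**Remark.** Theorem A concerns the weak Ratner property as defined in [FL3] and [K1]. We make no claim about the weaker switchable property of [FK] when $\alpha$ has unbounded partial quotients.

## References

[AFP] L. Ambrosio, N. Fusco, D. Pallara, *Functions of Bounded Variation and Free Discontinuity Problems*, Oxford University Press, 2000.

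[DK] C. Dong, A. Kanigowski, *Rigidity of a class of smooth singular flows on $\mathbb T^2$*, arXiv:1811.00184.

[FK] B. Fayad, A. Kanigowski, *Multiple mixing for a class of conservative surface flows*, Invent. Math. 203 (2016), 555–614.

[FL1] K. Frączek, M. Lemańczyk, *On mild mixing of special flows over irrational rotations under piecewise smooth functions*, Ergodic Theory Dynam. Systems 26 (2006); arXiv:math/0601430.

[FL2] K. Frączek, M. Lemańczyk, *On the self-similarity problem for ergodic flows*, Proc. London Math. Soc. 99 (2009).

[FL3] K. Frączek, M. Lemańczyk, *Ratner's property and mild mixing for special flows over two-dimensional rotations*, J. Mod. Dyn. 4 (2010), 609–635.

[FLL] K. Frączek, M. Lemańczyk, E. Lesigne, *Mild mixing property for special flows under piecewise constant functions*, Discrete Contin. Dyn. Syst. 19 (2007); arXiv:math/0703752.

[K1] A. Kanigowski, *Ratner's property for special flows over irrational rotations under functions of bounded variation*, Ergodic Theory Dynam. Systems 35 (2015), 915–934; arXiv:1302.3429.

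[K2] A. Kanigowski, *Ratner's property for special flows over irrational rotations under functions of bounded variation. II*, Colloq. Math. 136 (2014), 125–147; arXiv:1307.8055.

[KL] A. Kanigowski, M. Lemańczyk, *Flows with Ratner's property have discrete essential centralizer*, Studia Math. 237 (2017), 185–194.

[KS] A. Kanigowski, A. V. Solomko, *On rank of von Neumann special flows*, arXiv:1608.05596.

[Z] A. Zygmund, *Trigonometric Series*, Vol. I, Cambridge University Press, 1959.
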